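\documentclass[11pt,leqno]{article}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheoremstyle{thm}{1em}{3pt}{\itshape}{}{\bfseries}{. ---}{0.5em}{}
\newtheoremstyle{dfn}{1em}{3pt}{}{}{\bfseries}{. ---}{0.5em}{}
\swapnumbers
\theoremstyle{thm}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem*{thm*}{Theorem}
\newtheorem*{prop*}{Proposition}
\theoremstyle{dfn}
\newtheorem{dfn}[subsection]{Definition}
\numberwithin{equation}{subsection}
\newcommand{\para}{\par\bigskip\noindent\refstepcounter{subsection}\textbf{\thesubsection.}\ }

\newcommand{\A}{\mathbb{A}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
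\newcommand{\bh}{\mathbf{h}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\Mdf}{\mathrm{Mdf}}
\newcommand{\FlEt}{\mathrm{Fl\acute{E}t}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\trdeg}{trdeg}

\begin{document}
\title{A short proof of Abe's localization theorem\\ for flat \'etale systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}
In \cite{A1}, Abe constructs characteristic cycles of \'etale sheaves and proves Saito's push-forward formula up to $p$-torsion.
Following an idea of Laumon \cite{L}, he deforms a sheaf by tensoring it with an Artin--Schreier sheaf $\cL(th)$ and letting $t$ tend to $\infty$.
The construction requires that finitely many such deformations lower the dimension of the support, uniformly over a base.
This is the main theorem of \cite{A2}.
Our purpose is to give a short proof of it, in the following stronger form.
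The terminology is recalled in \S\ref{sect4}.
For a function $x$ and an integer $e\geq0$, put
\[
 \bp_e(x):=(x,\;x^{p+1},\;x^{2p+1},\;\dots,\;x^{ep+1}).
\]

\begin{thm*}[Corollary \ref{main}]
 Let $k$ be a field of characteristic $p$, for instance $\Fp$.
 Let $X\to S$ be a morphism of finite type between noetherian affine $k$-schemes, and let $x_1,\dots,x_r$ generate $\cO(X)$ over $\cO(S)$.
 Let $F\in\FlEt(X/S)$, and let $\bh$ be a finite sequence in $\cO(X\times\Delta^m)$.
 Then there is an integer $e$ such that, with
 \[
  \bh':=\bp_e(x_1)\vee\dots\vee\bp_e(x_r),
 \]
 we have $F[\{\bT_i\}]_\infty\in\FlEt_0$ for every $\Mdf$-sequence $\{\bT_i\}$ adapted to $(F;\bh\vee\bh')$.
 If $S$ is of finite type over $k$, one can take $e=\dim(S)+m$.
\end{thm*}

Since $\FlEt_0\subset\FlEt_{d-1}$, this contains \cite[Corollary 5.9]{A2}, which passes from $\FlEt_d$ to $\FlEt_{d-1}$.\footnote{The condition $d\geq1$ is implicit there: for $X=S$, no deformation changes the rank.}
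In addition, the sequence $\bh'$ is explicit, and when $S$ is of finite type it depends neither on $F$ nor on $\bh$.

To our knowledge, the only earlier proof is the one in \cite{A2}.
It first puts Artin--Schreier sheaves in a normal form after an alteration of the base \cite[Theorem 3.2]{A2}.
That step uses Kedlaya's induction on the transcendence defect \cite{K}, an analysis of points of type~4 in Berkovich discs, and the algebraicity of Hadamard products.
The general case is then reached by flattening, the reduced fiber theorem and noetherian induction.
We neither use nor reprove the normal form, and none of these tools appears below.
Instead we count parameters.

Two examples on the affine line show what has to be counted.
For the constant sheaf, one deformation along $x$ is enough, because $\cL(tx)$ has no nearby cycles at $t=\infty$ (cf.\ \cite[2.4.4]{KL}).
Next, take
\[
 \cF=\cL\bigl(-s_1x-s_2x^{p+1}-\dots-s_ex^{(e-1)p+1}\bigr),
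\]
where the $s_i$ are independent parameters.
As the base may be blown up, we must allow $t$ and $s_1$ to tend to $\infty$ together.
For $t=s_1$, the deformation along $x$ merely cancels the first term.
Likewise, the deformation along $x^{p+1}$ may merely cancel the second term, and after $e$ steps we may be left with the constant sheaf.
Thus $e$ parameters can absorb $e$ deformations along these powers of $x$.
We show that they can never absorb $e+1$.

The key statement is the following.
Let $K$ be an algebraically closed field with a valuation $v$ of arbitrary rank and valuation ring $V$.
Let $\cF$ be a complex on an affine space over $K$, and let $x$ be a coordinate.
Call a polynomial $P=\sum_{p\nmid i}a_ix^i\in K[x]$ \emph{resonant} if $x$ takes infinitely many values on the support of the nearby cycles of $\cF\otimes\cL(P)$.

\begin{prop*}[Proposition \ref{rational}]
 If $\cF$ is defined over an algebraically closed subfield $K_0\subset K$ and $P$ is resonant, then each coefficient of $P$ satisfies $v(a_i)\geq0$ or $v(a_i)\in v(K_0^\times)$.
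\end{prop*}

Indeed, constructibility of nearby cycles leaves only finitely many resonant polynomials modulo $V[x]$, whereas a polynomial violating the conclusion has infinitely many conjugates over $K_0$ that are distinct modulo integral polynomials.
Now, $e+1$ successive deformations along $\bp_e(x)$ amount to a single twist by $\sum t_ix^{ip+1}$, in which the values $v(t_i)$ are negative and linearly independent over $\Q$.
If $\trdeg_kK_0\leq e$, then by Abhyankar's inequality these values cannot all lie in $v(K_0^\times)$.
Hence $x$ takes finitely many values on the support of the result.
Treating the coordinates one after another gives the theorem.

Apart from standard \'etale cohomology and valuation theory, our only input is the basic theorem on nearby cycles over valuation rings, in the form given by Hansen and Scholze \cite{HS}.
It holds in every characteristic and involves no Artin--Schreier theory.
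From \cite{A1,A2} we take only the definitions and the pullback of flat \'etale systems.
Several ideas are borrowed.
The description of nearby cycles over the generic point of $\A^1$ as invariants under a pro-$p$ group is Deligne's \cite[\S3]{D}.
Measuring ramification by the twists whose nearby cycles survive is the idea behind Teyssier's nearby slopes \cite{T} (see also \cite{HT}), where the twists come from the base.
The conjugation argument is modeled on a familiar fact from the model theory of valued fields (cf.\ \cite{HHM}): a value which is model-theoretically algebraic over $K_0$ lies in $v(K_0^\times)$.

The paper is organized as follows.
In \S\ref{sect1}, we collect the facts we need on valuations and nearby cycles.
In \S\ref{sect2}, we prove the proposition above.
In \S\ref{sect3}, we apply it to iterated deformations of a single complex.
In \S\ref{sect4}, we recall flat \'etale systems and describe the fibers of their deformations.
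The theorem is deduced in \S\ref{sect5}.

\subsection*{Notations and conventions}
We fix a field $k$ of characteristic $p>0$. All fields, rings and schemes, other than the coefficient ring, are over $k$.
The coefficient ring $\Lambda$ is a finite commutative ring killed by a power of a prime $\ell\neq p$.
We write $D(Y)$ for $D_{\mathrm{ctf}}(Y,\Lambda)$, call its objects \emph{complexes}, and write $\mathrm{K}_0(Y)$ for its Grothendieck group.
Subscripts denote base change, and $\vee$ denotes concatenation of sequences.
The scheme $\Delta^m\cong\A^m_k$ is the algebraic simplex.

We fix a character $\psi\colon\Fp\to\Lambda^\times$ which is non-trivial on each local factor of $\Lambda$, so that $\psi(a)-1$ is a unit for $a\neq0$.
For a function $f$, the sheaf $\cL(f)$ is the local system of rank one attached to $\psi$ and the torsor $y^p-y=f$.
We have $\cL(f+g)\cong\cL(f)\otimes\cL(g)$.

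By \emph{spreading out} we mean the fact that $D(\varprojlim Y_i)$ is the colimit of the $D(Y_i)$, for a cofiltered system of quasi-compact quasi-separated schemes with affine transition maps \cite[Theorem 2.2]{HS}.

\section{Preliminary --- Valuations and nearby cycles}
\label{sect1}

\para\label{valfacts}
A \emph{valued field} is a pair $(K,V)$, where $K$ is an \emph{algebraically closed} field and $V\supset k$ is a valuation ring of $K$, of any rank.
We write $v$ for the valuation, $\Gamma$ for the value group and $\kappa$ for the residue field.
Then $\Gamma$ is a $\Q$-vector space and $\kappa$ is algebraically closed.
An \emph{embedding} of valued fields is an embedding of fields which induces a local homomorphism of valuation rings.
We use the following classical facts.
\begin{itemize}
 \item[(V1)] Every local subring of a field is dominated by a valuation ring of that field \cite[\S1.2]{B}.
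 \item[(V2)] Abhyankar's inequality: $\dim_\Q\Gamma+\trdeg_k\kappa\leq\trdeg_kK$ \cite[\S10.3, Corollary 1]{B}.
 \item[(V3)] Every algebraically closed extension $\kappa'/\kappa$ is induced by an embedding $(K,V)\to(K',V')$.
 (Adjoin to $K$ one variable for each element of a transcendence basis of $\kappa'/\kappa$, take the Gauss valuation, and extend it to an algebraic closure.)
 \item[(V4)] The strict henselization $W$ of a valuation ring is a valuation ring with the same value group \cite[Tag 0ASK]{St}.
 If this group is divisible, the absolute Galois group of $\Frac(W)$ equals its wild inertia subgroup, and so is a pro-$p$ group \cite[Theorem 5.3.3]{EP}.
\end{itemize}
The next lemma is also well known.

\begin{lem}
 \label{amalgam}
 Let $R\to V_\alpha$ be a family of injective local homomorphisms of valuation rings.
 There are a valued field $(K',V')$ and injective local homomorphisms $V_\alpha\to V'$ which all induce the same map on $R$.
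\end{lem}
\begin{proof}
 Let $B$ be the tensor product of all the $V_\alpha$ over $R$.
 The tensor product of their residue fields over that of $R$ is a non-zero quotient of $B$.
 Hence some prime $\mathfrak q\subset B$ lies over the maximal ideal of every $V_\alpha$.
 Each $V_\alpha$ is torsion-free, hence flat, over $R$, so $B$ is flat over each $V_\alpha$.
 By going-down, a minimal prime $\mathfrak p\subset\mathfrak q$ lies over the zero ideal of every $V_\alpha$.
 Take for $K'$ an algebraic closure of $\Frac(B/\mathfrak p)$, and for $V'$ a valuation ring of $K'$ dominating $(B/\mathfrak p)_{\mathfrak q}$.
\end{proof}

\para\label{nearby}
Let $(K,V)$ be a valued field and $X$ a separated $V$-scheme of finite presentation, with fibers $j\colon X_K\to X$ and $i\colon X_\kappa\to X$.
The nearby cycle functor is $\Psi_V:=i^*\mathrm{R}j_*$.
We quote the following foundational result, and refer to \cite{HS} for its origins in the work of Deligne, Gabber, Huber and Lu--Zheng.

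\begin{thm*}[{\cite[Theorem 1.7]{HS}}]
 The functor $j^*$ is an equivalence from the category of objects of $D(X)$ that are universally locally acyclic over $V$ to $D(X_K)$.
 Its inverse is $\mathrm{R}j_*$.
\end{thm*}

In particular, $\Psi_V$ sends $D(X_K)$ to $D(X_\kappa)$. It has the following properties.
\begin{itemize}
 \item[(N1)] For an embedding $(K,V)\to(K',V')$, we have $\Psi_{V'}(\cF_{K'})\cong\Psi_V(\cF)_{\kappa'}$.
 \item[(N2)] Let $V_1$ be a valuation ring of $K$, let $V_2$ be a valuation ring of its residue field, and suppose that $V\subset V_1$ is the preimage of $V_2$.
 Then $\Psi_V\cong\Psi_{V_2}\circ\Psi_{V_1}$.
 \item[(N3)] The functor $\Psi_V$ commutes with restriction to open subschemes of $X$, with push-forward along closed immersions, and with tensoring by $\cL(f)$ for $f\in\cO(X)$.
 In particular, if $Z\subset X$ is closed and $\cF$ is supported on $Z_K$, then $\Psi_V(\cF)$ is supported on $Z_\kappa$.
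\end{itemize}
Property (N3) is immediate from the definition.
For (N1) and (N2), the pullbacks of $\mathrm{R}j_*\cF$ to $V'$, $V_1$ and $V_2$ are universally locally acyclic.
By the theorem, the special fiber of each of them is therefore the nearby cycle complex of its generic fiber.

\section{Analysis at the Gauss point}
\label{sect2}

\para\label{setup}
In this section and the next, we fix an affine space $\A:=\A^M_k$ and one of its coordinates $x$.
Write $\A=\A^1\times Y$, where $x$ is the coordinate of the first factor.
Let $K$ be an algebraically closed field and $\cF\in D(\A_K)$.
We say that $\cF$ is \emph{defined over} a subfield $K_0$ if it is isomorphic to the pullback of an object of $D(\A_{K_0})$.

We say that $\cF$ is \emph{$x$-finite} if it is supported on $\{Q(x)=0\}$ for some non-zero $Q\in K[x]$.
By Chevalley's theorem, this holds if and only if $\cF$ vanishes on the generic fiber $Y_{K(x)}$ of $x$.
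So, for an algebraically closed extension $K'/K$, the complex $\cF$ is $x$-finite if and only if $\cF_{K'}$ is.

For a ring $B$, let $E(B)\subset B[x]$ be the $B$-span of the monomials $x^i$ with $p\nmid i$.
If $(K,V)$ is a valued field, we say that $P\in E(K)$ is \emph{resonant for $\cF$} if $\Psi_V(\cF\otimes\cL(P))$ is not $x$-finite.
By (N1), resonance is preserved under embeddings of valued fields.

\begin{lem}
 \label{finite}
 Let $(K,V)$ be a valued field and $\cF\in D(\A_K)$.
 The polynomials resonant for $\cF$ have finite image in $E(K)/E(V)$.
\end{lem}
\begin{proof}
 The local ring of $\A^1_V$ at the generic point of $\A^1_\kappa$ is the ring of the Gauss valuation on $K(x)$.
 Let $W$ be its strict henselization.
 By (V4), this is a valuation ring with value group $\Gamma$ and residue field $\kappa(x)^{\mathrm{sep}}$.
 In particular, $L:=\Frac(W)$ equals $W\otimes_VK$, and $I:=\mathrm{Aut}(\overline L/L)$ is a pro-$p$ group.
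 As $W$ is henselian, its integral closure $\overline W$ in $\overline L$ is a valuation ring.
 The residue field $\Omega$ of $\overline W$ is purely inseparable over $\kappa(x)^{\mathrm{sep}}$, so $I$ acts trivially on $\Omega$.
 Therefore $I$ acts on the sheaves
 \[
  \cH^q:=\cH^q\bigl(\Psi_{\overline W}(\cF|_{Y_{\overline L}})\bigr)
 \]
 on $Y_\Omega$.
 By \ref{nearby}, these sheaves are constructible, and almost all of them are zero.

 For $P\in E(K)$, let $\chi_P\colon I\to\psi(\Fp)$ be the character given by $\cL(P)|_{\Spec L}$.
 Let $z$ be a geometric point of $Y_\Omega$, and let $U$ be the strict localization of $Y_W$ at $z$.
 Since $Y_W\to\A_V$ is pro-\'etale, $U$ is also the strict localization of $\A_V$ at $z$.
 Since $W\to\overline W$ is an integral extension of local rings with purely inseparable residue extension, $U\otimes_W\overline W$ is the strict localization of $Y_{\overline W}$ at $z$.
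 Thus $\cH^q_z=H^q(U\otimes_W\overline L,\cF)$, and $I$ acts continuously on this finite module.
 We have $U\otimes_VK=U\otimes_WL$, and the pro-$p$ group $I$ has no higher cohomology with coefficients in discrete $\Lambda$-modules.
 So the Hochschild--Serre spectral sequence gives
 \begin{equation}
  \label{invariants}
  \cH^q\bigl(\Psi_V(\cF\otimes\cL(P))\bigr)_z
  =H^q\bigl(U\otimes_WL,\cF\otimes\cL(P)\bigr)
  \cong(\cH^q_z\otimes\chi_P)^I.
 \end{equation}

 Partition $Y_\Omega$ into finitely many connected locally closed subschemes on which all the $\cH^q$ are locally constant, and pick a geometric point in each.
 Let $J\subset I$ be the kernel of the action on the stalks of the $\cH^q$ at these points.
 Then $J$ is an open normal subgroup, and it acts trivially on all stalks.
 If $\chi_P(\sigma)\neq1$ for some $\sigma\in J$, then $\sigma-1$ acts on $\cH^q_z\otimes\chi_P$ as a unit of $\Lambda$.
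 In that case (\ref{invariants}) vanishes for all $q$ and $z$, and $P$ is not resonant.
 Hence the homomorphism $P\mapsto\chi_P$ sends all resonant polynomials into the finite group $\mathrm{Hom}(I/J,\psi(\Fp))$.

 It remains to see that the kernel of this homomorphism is contained in $E(V)$.
 Let $P\in E(K)\setminus E(V)$.
 We can write $P=b^{-p}Q$, where $b\neq0$ lies in the maximal ideal of $V$, and $Q\in E(V)$ has non-zero reduction $\overline Q$.
 Suppose that $\chi_P$ is trivial, so that $y^p-y=P$ for some $y\in L$.
 Then $u:=by$ satisfies $u^p-b^{p-1}u=Q$.
 Hence $u\in W$, and $\overline Q=\overline u^{\,p}$ in $\kappa(x)^{\mathrm{sep}}$.
 This forces $d\overline Q/dx=0$, which is impossible for a non-zero element of $E(\kappa)$.
\end{proof}

\begin{prop}
 \label{rational}
 Let $(K,V)$ be a valued field, and let $\cF\in D(\A_K)$ be defined over an algebraically closed subfield $K_0$.
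 If $a\in K\setminus V$ is a coefficient of a polynomial $P$ resonant for $\cF$, then $v(a)\in v(K_0^\times)$.
\end{prop}
\begin{proof}
 Suppose that $v(a)\notin v(K_0^\times)$.
 As $v(K_0^\times)$ is a $\Q$-subspace of $\Gamma$, the non-zero terms of a sum $\sum c_ia^i$ with $c_i\in K_0$ have distinct values.
 Hence $a$ is transcendental over $K_0$, and
 \[
  v\Bigl(\sum c_ia^i\Bigr)=\min_i\bigl\{v(c_i)+iv(a)\bigr\}.
 \]
 So, for each $\zeta\in\overline{\mathbb F}_p^{\,\times}\subset K_0$, the $K_0$-automorphism $\sigma_\zeta\colon a\mapsto\zeta a$ of $K_0(a)$ preserves the valuation ring $R:=V\cap K_0(a)$.

 Apply Lemma \ref{amalgam} to the family of maps $R\xrightarrow{\sigma_\zeta^{-1}}R\subset V$.
 We obtain embeddings $\iota_\zeta\colon(K,V)\to(K',V')$ with $\iota_\zeta=\iota_1\circ\sigma_\zeta$ on $K_0(a)$.
 They agree on $K_0$, so the pullbacks of $\cF$ along them are all isomorphic to one complex $\cF'\in D(\A_{K'})$.
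 Thus every $\iota_\zeta(P)$ is resonant for $\cF'$.
 For $\zeta\neq\zeta'$, one coefficient of $\iota_\zeta(P)-\iota_{\zeta'}(P)$ is $(\zeta-\zeta')\iota_1(a)$.
 It does not lie in $V'$, because $\zeta-\zeta'$ is a root of unity and $\iota_1(a)\notin V'$.
 We have found infinitely many resonant classes in $E(K')/E(V')$, contradicting Lemma \ref{finite}.
\end{proof}

\section{Termination of iterated deformations}
\label{sect3}

\begin{dfn}
 \label{limit}
 Let $K$ be an algebraically closed field and $\cF\in D(\A_K)$.
 \begin{enumerate}
  \item Let $h\in\cO(\A)$, a polynomial with coefficients in $k$.
  A \emph{limit of $\cF$ along $h$} is a complex of the form
  \[
   \Psi_V\bigl(\cF_{K'}\otimes\cL(th)\bigr)\in D(\A_\kappa),
  \]
  where $(K',V)$ is a valued field with residue field $\kappa$, $K'\supset K$, and $t\in K'\setminus V$.
  The valuation may be non-trivial on $K$.
  A \emph{limit along $(h_1,\dots,h_n)$} is obtained by taking a limit along $h_1$, then a limit of the result along $h_2$, and so on.
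  \item We say that $\cF$ \emph{has at most $e$ parameters} if it is defined over an algebraically closed subfield $K_0\subset K$ with $\trdeg_kK_0\leq e$.
  By spreading out, this holds for some integer $e$.
 \end{enumerate}
\end{dfn}

\begin{lem}
 \label{persist}
 Let $\cG$ be a limit of $\cF$ along a finite sequence in $\cO(\A)$.
 \begin{enumerate}
  \item If $\cF$ has at most $e$ parameters, then so does $\cG$.
  \item If $\cF$ is $x$-finite, then so is $\cG$.
 \end{enumerate}
\end{lem}
\begin{proof}
 It is enough to treat a single function, and we use the notation of Definition \ref{limit}.
 For the first claim, let $K_1$ be the algebraic closure of $K_0(t)$ in $K'$.
 By (N1), $\cG$ is defined over the residue field $\kappa_1$ of $V\cap K_1$.
 The value group of $K_1$ contains $v(t)\neq0$, so (V2) gives $\trdeg_k\kappa_1\leq(e+1)-1=e$.

 For the second claim, let $\cF$ be supported on $\{Q(x)=0\}$.
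 After scaling $Q$ by an element of $K'^\times$, we have $Q\in V[x]$ and $\overline Q\neq0$.
 By (N3), $\cG$ is supported on $\{\overline Q(x)=0\}$.
\end{proof}

\begin{lem}
 \label{compose}
 Let $\cG\in D(\A_\kappa)$ be a limit of $\cF\in D(\A_K)$ along $(h_1,\dots,h_n)$, where $n\geq1$.
 There are a valued field $(K',V)$ with $K'\supset K$ and residue field $\kappa$, and elements $t_1,\dots,t_n\in K'\setminus V$ with $\Q$-linearly independent values, such that
 \[
  \cG\cong\Psi_V\bigl(\cF_{K'}\otimes\cL(t_1h_1+\dots+t_nh_n)\bigr).
 \]
\end{lem}
\begin{proof}
 We argue by induction on $n$, the case $n=1$ being the definition.
 Let $\cF_1=\Psi_{V_1}(\cF_{K'}\otimes\cL(t_1h_1))$ be the first of the $n$ limits.
 The induction hypothesis, applied to $\cF_1$, gives
 \[
  \cG\cong\Psi_{V_2}\bigl((\cF_1)_{K_2}\otimes\cL(\tau_2h_2+\dots+\tau_nh_n)\bigr),
 \]
 where $(K_2,V_2)$ is a valued field, $K_2$ contains the residue field of $V_1$, and the $\tau_i\in K_2\setminus V_2$ have independent values.
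 By (V3) and (N1), we may enlarge $(K',V_1)$ so that its residue field is $K_2$.
 For $i\geq2$, lift $\tau_i$ to a unit $t_i$ of $V_1$.
 Let $V\subset V_1$ be the preimage of $V_2$.
 None of $t_1,\dots,t_n$ lies in $V$, and the required isomorphism follows from (N2) and (N3).

 Finally, suppose that $\prod t_i^{m_i}$ is a unit of $V$, with $m_i\in\mathbb Z$.
 Then it is a unit of $V_1$, so $m_1=0$.
 Its reduction $\prod_{i\geq2}\tau_i^{m_i}$ is a unit of $V_2$, so the other $m_i$ vanish too.
\end{proof}

\begin{prop}
 \label{terminate}
 Let $\cF\in D(\A_K)$ have at most $e$ parameters.
 Let $x_1,\dots,x_r$ be among the coordinates of $\A$, and let $\bh$ be a finite sequence in $\cO(\A)$.
 Then every limit of $\cF$ along $\bh\vee\bp_e(x_1)\vee\dots\vee\bp_e(x_r)$ is $x_j$-finite for $j=1,\dots,r$.
\end{prop}
\begin{proof}
 By Lemma \ref{persist}, all the intermediate complexes have at most $e$ parameters, and $x_j$-finiteness persists once it holds.
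 So it is enough to show that a limit $\cG$ of $\cF$ along $\bp_e(x)$ is $x$-finite.
 By Lemma \ref{compose},
 \[
  \cG\cong\Psi_V\bigl(\cF_{K'}\otimes\cL(P)\bigr),\qquad P=\sum_{i=0}^et_ix^{ip+1}\in E(K'),
 \]
 where $t_0,\dots,t_e\notin V$ have $\Q$-linearly independent values.
 Let $\cF$ be defined over an algebraically closed field $K_0$ with $\trdeg_kK_0\leq e$.
 By (V2), we have $\dim_\Q v(K_0^\times)\leq e$, so some $v(t_i)$ lies outside $v(K_0^\times)$.
 By Proposition \ref{rational}, $P$ is not resonant. This means that $\cG$ is $x$-finite.
\end{proof}

\section{Recollections on flat \'etale systems}
\label{sect4}

\para\label{systems}
Let $X\to S$ be a morphism of finite type between noetherian separated schemes.
The group $\FlEt(X/S)$ of \emph{flat \'etale systems} is defined in \cite[\S4]{A1}; see also \cite[4.2]{A2}.
It is a subgroup of $\prod_\eta\mathrm K_0(X_{\overline\eta})$, where $\eta$ runs over the generic points of $S$.
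A system $F$ lies in $\FlEt_d(X/S)$ if each component $F_{\overline\eta}$ is the class of a complex whose support has dimension $\leq d$.
Flat \'etale systems have transitive pullbacks along morphisms of noetherian separated schemes, defined by nearby cycles.
We need only two special cases of this construction.
\begin{itemize}
 \item[(F1)] For each point $\Spec K\to S$ with $K$ algebraically closed, $F$ has a \emph{fiber} $F_K\in\mathrm K_0(X_K)$.
 Fibers are compatible with extension of $K$ and with pullback of systems, and the fiber at $\overline\eta$ is $F_{\overline\eta}$.
 \item[(F2)] Over a strictly henselian trait, the geometric special fiber of a system is obtained from its geometric generic fiber by the usual nearby cycle functor.
\end{itemize}
Let $R$ be a discrete valuation ring with a morphism $\Spec R\to S$, and let $(K,V)$ be a valued field such that $V$ dominates $R$.
Then $V$ contains a strict henselization of $R$.
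The usual nearby cycle functor over that trait is $\Psi_{V_0}$, where $V_0$ is the intersection of $V$ with the algebraic closure of $\Frac(R)$ in $K$.
Hence (F1), (F2) and (N1) give
\begin{equation}
 \label{special}
 F_\kappa=\Psi_V(F_K)\quad\text{in }\mathrm K_0(X_\kappa).
\end{equation}

\para\label{mdf}
We next recall the deformations of \cite[4.3, 4.4]{A2}.
Let $\Box:=\mathbb P^1_k\setminus\{1\}$, with coordinate $t$.
An \emph{$\Mdf$-sequence} $\{\bT_i\}$ of length $n$ over $S$ consists of proper morphisms
\[
 \bT_i\to S_{i-1}\times\Box\qquad(1\leq i\leq n).
\]
Here $S_0:=S$, and $S_i$ is the fiber over $t=\infty$ of the union of those irreducible components of $\bT_i$ which dominate $\Box$.
We do not require these morphisms to be surjective.

Let $F_0:=F\in\FlEt(X/S)$ and $f_1,\dots,f_n\in\cO(X)$.
The sequence is \emph{adapted to $(F;f_1,\dots,f_n)$} if, successively for $i=1,\dots,n$, the twist $F_{i-1}\otimes\cL(tf_i)$ is a flat \'etale system $G_i$ over $\bT_i$; one then defines $F_i$ as the pullback of $G_i$ to $S_i$.
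All we use about $G_i$ is that
\begin{equation}
 \label{twist}
 (G_i)_K=(F_{i-1})_K\otimes\cL(tf_i)
\end{equation}
for geometric points $\Spec K\to\bT_i$ lying over the generic point of a component which dominates $\Box$.
The last system $F_n$ is denoted by $F[\{\bT_i\}]_\infty$.

In the next lemma, $X$ is a closed subscheme of $\A_S$.
We regard complexes on the fibers of $X$ as complexes on the fibers of $\A_S$ by extension by zero.
By (N3), this is compatible with nearby cycles.

\begin{lem}
 \label{fibers}
 Let $Z\subset X$ be closed.
 For each generic point $\eta$ of $S$, let $\cF_\eta$ be a complex supported on $Z_{\overline\eta}$ with class $F_{\overline\eta}$.
 Let $f_1,\dots,f_n\in\cO(\A)$, and let $\{\bT_i\}$ be adapted to $(F;f_1,\dots,f_n)$.
 Then over each point $s\in S_n$ there is a geometric point $\Spec\kappa\to S_n$ such that $(F_n)_\kappa=[\cG]$, where $\cG$ is supported on $Z_\kappa$ and is a limit of some $\cF_\eta$ along $(0,f_1,\dots,f_n)$.
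\end{lem}
\begin{proof}
 Recall that every specialization $\xi\rightsquigarrow s$ in a noetherian scheme, including the trivial one, is the image of the generic and closed points of the spectrum of a discrete valuation ring \cite[Tag 054F]{St}.
 We use induction on $n$.

 Let $n=0$.
 Choose a generic point $\eta$ specializing to $s$, and a discrete valuation ring $R$ realizing this specialization.
 Let $K$ be an algebraically closed field containing $\Frac(R)$ and $k(\overline\eta)$ over $k(\eta)$.
 By (V1), some valuation ring $V$ of $K$ dominates $R$, and then $V\neq K$.
 By (\ref{special}) and (N3), the complex $\cG:=\Psi_V((\cF_\eta)_K)$ has the required properties.

 Let $n\geq1$.
 By the definition of $S_n$, the point $s$ is a specialization of a generic point $\xi$ of $\bT_n$ lying over the generic point of $\Box$.
 Choose $\Spec R\to\bT_n$ realizing this specialization.
 Then $1/t$ is a non-zero element of the maximal ideal of $R$.
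 Let $s'\in S_{n-1}$ be the image of $\xi$, and let $\kappa'$ and $\cG'$ be given by the induction hypothesis at $s'$.
 Let $K$ be an algebraically closed field containing $\Frac(R)$ and $\kappa'$ over $k(s')$, and let $V$ be a valuation ring of $K$ dominating $R$.
 Then $t\in K\setminus V$, so
 \[
  \cG:=\Psi_V\bigl(\cG'_K\otimes\cL(tf_n)\bigr)
 \]
 is a limit of $\cG'$ along $f_n$.
 It is supported on $Z_\kappa$ by (N3).
 By (\ref{twist}) and (\ref{special}), its class is $\Psi_V((G_n)_K)=(G_n)_\kappa=(F_n)_\kappa$.
\end{proof}

\section{Main result}
\label{sect5}

\begin{thm}
 \label{general}
 Let $S$ be a noetherian separated $k$-scheme, let $X$ be a closed subscheme of an affine space over $S$, and let $F\in\FlEt(X/S)$.
 Let $Z\subset X$ be a closed subset, for instance $X$ itself, such that each $F_{\overline\eta}$ is the class of a complex $\cF_\eta$ supported on $Z_{\overline\eta}$.
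 Let $x_1,\dots,x_r\in\cO(X)$, and let $\bh$ be a finite sequence in $\cO(X)$.
 Then there is an integer $e$ with the following property.

 For every $\Mdf$-sequence $\{\bT_i\}_{i\leq n}$ adapted to $(F;\bh\vee\bp_e(x_1)\vee\dots\vee\bp_e(x_r))$ and every geometric point $\Spec\Omega\to S_n$, the fiber $(F_n)_\Omega$ is the class of a complex supported on
 \[
  Z_\Omega\cap\{Q_1(x_1)=\dots=Q_r(x_r)=0\}
 \]
 for some monic polynomials $Q_j$ over $\Omega$.
 If $S$ is of finite type over $k$, one can take $e=\dim(S)$.
\end{thm}
\begin{proof}
 After adding coordinates to the given embedding, we have a closed immersion $X\hookrightarrow\A_S$ for which the $x_j$ and the members of $\bh$ are restrictions of coordinates of $\A$.
 Choose $e$ such that each of the finitely many complexes $\cF_\eta\in D(\A_{\overline\eta})$ has at most $e$ parameters.
 If $S$ is of finite type, then $e=\dim(S)$ will do, because $\trdeg_kk(\overline\eta)\leq\dim(S)$.

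 Apply Lemma \ref{fibers} at the image of $\Spec\Omega$, and then Proposition \ref{terminate} with $(0)\vee\bh$ in place of $\bh$.
 We obtain a geometric point $\Spec\kappa\to S_n$ with the same image, monic polynomials $Q_j$ over $\kappa$, and a complex $\cG$ supported on $Z_\kappa\cap\bigcap_j\{Q_j(x_j)=0\}$, such that $(F_n)_\kappa=[\cG]$.

 It remains to pass from $\kappa$ to $\Omega$.
 Enlarging $\kappa$, we may assume that $\Spec\kappa\to S_n$ factors through $\Spec\Omega$.
 Write $(F_n)_\Omega=[\cG_0]$.
 The equality $[(\cG_0)_\kappa]=[\cG]$ results from finitely many distinguished triangles.
 These triangles, the complex $\cG$, the polynomials $Q_j$ and the condition on the support of $\cG$ all spread out to a finitely generated $\Omega$-subalgebra $B\subset\kappa$.
 As $\Omega$ is algebraically closed, there is an $\Omega$-algebra homomorphism $B\to\Omega$.
 Pulling back along it gives the required complex on $X_\Omega$.
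\end{proof}

\begin{cor}
 \label{main}
 Let $X\to S$ be a morphism of finite type between noetherian affine $k$-schemes, and let $x_1,\dots,x_r$ generate $\cO(X)$ over $\cO(S)$.
 Let $F\in\FlEt(X/S)$, and let $\bh$ be a finite sequence in $\cO(X\times\Delta^m)$.
 Then there is an integer $e$ such that, for the sequence $\bh':=\bp_e(x_1)\vee\dots\vee\bp_e(x_r)$ in $\cO(X)$ and every $\Mdf$-sequence $\{\bT_i\}$ over $S\times\Delta^m$ adapted to $(F;\bh\vee\bh')$, we have
 \[
  F[\{\bT_i\}]_\infty\in\FlEt_0.
 \]
 If $S$ is of finite type over $k$, one can take $e=\dim(S)+m$.
\end{cor}
\begin{proof}
 Apply Theorem \ref{general} to $X\times\Delta^m\to S\times\Delta^m$, to the pullback of $F$, and to $Z=X\times\Delta^m$.
 The map $(x_1,\dots,x_r)$ embeds each geometric fiber into $\A^r$.
 So the equations $Q_j(x_j)=0$ cut out a finite subset of that fiber.
\end{proof}

We also recover \cite[Theorem 5.8]{A2}, in which the functions have to be taken from a prescribed family.
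There $Z$ is the support of $F$, that is, the smallest closed subset allowed in Theorem \ref{general}, and $\mathfrak h$ is a non-constant family on $Z$ in the sense of \cite[1.6]{A2}.
Such a family satisfies the hypothesis below.

\begin{cor}
 Let $X\to S$ be a morphism of separated $k$-schemes of finite type with $X$ affine, and let $F$ and $Z$ be as in Theorem \ref{general}.
 Assume that the fibers of $Z\to S$ have dimension $\leq d$, where $d\geq1$.
 Let $\mathfrak h\subset\cO(X)$ be stable under taking positive powers.
 Assume that, on each positive-dimensional irreducible component of each geometric fiber of $Z$, some member of $\mathfrak h$ is non-constant.
 Then there is a finite sequence $\bh'$ in $\mathfrak h$ such that $F[\{\bT_i\}]_\infty\in\FlEt_{d-1}$ for every $\Mdf$-sequence adapted to $(F;\bh')$.
\end{cor}
\begin{proof}
 Since $S$ is separated, a closed immersion of $X$ into an affine space over $k$ gives one over $S$.
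 Since $X\times_SX$ is noetherian, the closed subscheme defined by the equations $h\otimes1=1\otimes h$, for $h\in\mathfrak h$, is already defined by the equations for finitely many $x_1,\dots,x_r\in\mathfrak h$.
 Put $\bh':=\bp_e(x_1)\vee\dots\vee\bp_e(x_r)$ with $e=\dim(S)$.

 Let $C$ be an irreducible component of the closed set given by Theorem \ref{general}.
 Each $x_j$ is constant on $C$.
 By the choice of the $x_j$, every member of $\mathfrak h$ is then constant on $C$.
 If $\dim(C)\geq d$, then $C$ is a positive-dimensional irreducible component of $Z_\Omega$, contrary to the assumption on $\mathfrak h$.
 Hence $\dim(C)\leq d-1$.
\end{proof}

\end{document}
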